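\documentclass[12pt, reqno]{amsproc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{itemsep=0.3ex, topsep=0.3ex, label={\rm(\arabic*)}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\FF{\mathcal{F}}
\newcommand\DD{\mathcal{D}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\id{\mathrm{id}}
\newcommand\Did{\mathcal{D}_{\mathrm{id}}}
\newcommand\SO{\mathrm{SO}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dist}{dist}

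\title[Diffeomorphism groups of Morse-Bott foliations on $3$-manifolds]{Homotopy types of diffeomorphism groups of arbitrary Morse-Bott foliations on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be a codimension one foliation with Morse-Bott singularities on a compact connected $3$-manifold, $X$ a union of boundary components, and $\DD(\FF,X)$ the group of leaf preserving diffeomorphisms fixed on $X$.
Khokhliuk and Maksymenko proved that this group is weakly contractible for the solid torus foliated by parallel tori and its core, with $X$ the boundary.

We show that for \emph{every} $\FF$, with no assumptions on leaves, holonomy, or indices of singularities, the identity path component of $\DD(\FF,X)$ is weakly homotopy equivalent to $G\times(\Omega S^3)^r$.
Here $G$ is a torus or $\SO(3)$, and $r$ counts certain maximal families of spheres and projective planes among the leaves.
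For $X\neq\varnothing$ the path components of $\DD(\FF,X)$ are weakly contractible if and only if $r=0$. In particular, they are so whenever no leaf is a sphere or a projective plane.
\end{abstract}

\maketitle

\section{Introduction}
The homotopy types of diffeomorphism groups of compact surfaces were found by S.~Smale, C.~Earle, J.~Eells, A.~Schatz, and A.~Gramain, \cite{Smale, EE, ES, Gramain}.
The identity component is homotopy equivalent to $\SO(3)$ for the sphere and the projective plane, and to a torus of dimension at most $2$ otherwise. It becomes contractible once a boundary component is fixed.
A codimension one foliation of a $3$-manifold is a family of surfaces, so one may ask how much of this picture survives for diffeomorphisms preserving each leaf.
If the leaves are the fibers of a bundle, this is a question about loop spaces.
In general there is no such reduction, since a leaf may accumulate on itself and the topology of leaves varies discontinuously.

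For non-singular foliations with non-compact leaves, answers are known in special cases.
K.~Fukui and S.~Ushiki \cite{FU, Fukui} treated diffeomorphism groups of the Reeb foliation and of certain foliations with finitely many Reeb components.
Using Teichm\"uller theory, S.~Alvarez and P.~Lessa \cite{AL} proved contractibility of the identity component of the group of leafwise smooth homeomorphisms of the Hirsch foliation. See \cite{Verjovsky} for a similar statement about the universal hyperbolic lamination.

For Morse-Bott foliations, O.~Khokhliuk and S.~Maksymenko \cite[Theorem~1.1.1]{KM} considered the solid torus, foliated by its core and the tori parallel to the boundary.
They proved that the group of leaf preserving diffeomorphisms fixed on the boundary is weakly contractible, and deduced the answer for polar foliations of lens spaces.
Maksymenko then extended this to diffeomorphisms permuting the leaves \cite{M2} and to the solid Klein bottle \cite{MK}.
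In \cite{MV} he treated $S^1\times D^n$ and, for a class of foliations linearizable near the singular set, reduced the problem to three other groups. One of those is the group of leaf preserving diffeomorphisms supported away from the singular set.
The foliations of $3$-manifolds just listed have no saddles, and their regular leaves are compact and mutually parallel.

In this paper we describe the identity path component in dimension $3$ without any restriction on the foliation.

\subsection{Main result}
Manifolds, foliations, and diffeomorphisms are of class $C^\infty$.
Let $M$ be a compact connected $3$-manifold, possibly non-orientable.
A \emph{Morse-Bott foliation} $\FF$ on $M$, cf.~\cite{SS}, consists of a finite disjoint union $\Sigma\subset\Int M$ of points and circles, and a codimension one foliation of $M\setminus\Sigma$ tangent to $\partial M$. Near each point of $\Sigma$ it must be given, in suitable coordinates, by the level sets of one of the forms
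\[
 q=x^2+y^2+z^2,\qquad q=x^2+y^2-z^2,\qquad q=x^2+y^2,\qquad q=x^2-y^2,
\]
with $\Sigma$ being the critical set of $q$.
Points of the first type are called \emph{centers}.
The components of $\Sigma$ are \emph{singular} leaves, and the other leaves are \emph{regular}.
The set $\Sigma$ may be empty, $\FF$ need not be coorientable, and its holonomy, including that along singular circles, is arbitrary.

Let $X$ be a possibly empty union of components of $\partial M$.
Denote by $\DD(\FF,X)$ the group of diffeomorphisms of $M$ which are fixed on $X$ and map each leaf onto itself, with the $C^\infty$ topology. Let $\Did(\FF,X)$ be its identity path component.

Call a regular leaf \emph{spherical} if it is diffeomorphic to $S^2$ or $\bR P^2$.
By Reeb stability, the union of all spherical leaves and centers is open. Its connected components will be called \emph{bands}.
A band is \emph{rigid} if it contains no center, no one-sided leaf, and no component of $\partial M\setminus X$.

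\begin{theorem}\label{th:A}
Let $\FF$ be any Morse-Bott foliation on $M$ and $X\neq\varnothing$.
The path components of $\DD(\FF,X)$ are weakly contractible if and only if there are no rigid bands.
In particular, they are weakly contractible if $\FF$ has no spherical leaves.
\end{theorem}

This is a consequence of the next theorem.
For a non-spherical regular leaf $L\not\subset X$ put
\[
\delta(L)=\begin{cases}
2, & \text{$L$ is a torus},\\
1, & \text{$L$ is a plane, an open annulus, an open M\"obius band, or a Klein bottle},\\
0, & \text{otherwise},
\end{cases}
\]
and put $\delta(L)=0$ for $L\subset X$.
Throughout the paper $Y\subset M$ denotes the complement of the union of all bands.

\begin{theorem}\label{th:B}
For every $\FF$ and $X$ the number $r$ of rigid bands is finite, and $\Did(\FF,X)$ is weakly homotopy equivalent to
\[
 G\times(\Omega S^3)^r.
\]
Here $G=\SO(3)$ if $X=Y=\varnothing$, and otherwise $G$ is a torus $T^d$, $d\geq0$.
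The set $Y$ has at most $r+1$ connected components. If $L_1,\dots,L_k$ are arbitrary regular leaves, one in each component, then $d\leq\delta(L_1)+\dots+\delta(L_k)$.
\end{theorem}

\begin{corollary}
If $\FF$ has no spherical leaves, then $\Did(\FF,X)$ is weakly homotopy equivalent to a point, $S^1$, or $T^2$.
It is weakly contractible as soon as $\delta(L)=0$ for a single regular leaf $L$.
\end{corollary}

\begin{remark}\rm
Let $f$ be a Morse-Bott map of $M$ into $\bR$ or $S^1$ which is locally constant on $\partial M$ and has no critical points there.
Its level sets define a Morse-Bott foliation, in which critical surfaces are regular leaves. Then $\Did(\FF,X)$ is the identity path component of the stabilizer of $f$ among diffeomorphisms fixed on $X$.
So the theorems cover all such stabilizers.
They also cover all non-singular foliations tangent to the boundary, including those with Reeb components, dense leaves, or exceptional minimal sets.

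The word ``weakly'' cannot be omitted from Theorem~\ref{th:B}. Also, unlike the case of the solid torus, $\DD(\FF,X)$ is in general disconnected. See Section~\ref{sect:remarks} for both facts.
\end{remark}

\subsection*{Structure of the paper}
We deform a family of diffeomorphisms to the identity on larger and larger subsets of $M$.
The difficulty is that a deformation in one leaf spreads to nearby plaques, which may belong to the same leaf.

Section~\ref{sect:prelim} collects notation and local lemmas.
Section~\ref{sect:fences} contains the main new tool, Theorem~\ref{th:fence}. It allows us to straighten a transverse family of arcs simultaneously, however often that family returns to one leaf.
Its proof removes outermost intersections, in the spirit of the work of A.~Hatcher \cite{Hatcher} and N.~Ivanov \cite{Ivanov} on incompressible surfaces.
In Section~\ref{sect:noleaves} we use it to contract families whose support contains no whole leaf.
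Section~\ref{sect:sing} treats singular and boundary leaves, using the linearization by homotheties employed in \cite{KM, MV}.
In Section~\ref{sect:main} a minimality argument combines these results and pushes a family into the bands, which are studied in Section~\ref{sect:bands}.
Theorems~\ref{th:A} and~\ref{th:B} are proved in Section~\ref{sect:proofs}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Families and deformations}
Put $V=\Int M\setminus\Sigma$, $I=[0;1]$, and $P=I^n$, where $n\geq1$.
A \emph{family} is a continuous map $h\colon P\to\DD(\FF,X)$, $s\mapsto h_s$. Its restriction to $\partial P$ is denoted by $\partial h$.
A \emph{loop} is a family with $n=1$ and $h_0=h_1=\id$.

The \emph{support} $\supp h$ is the closure of the set of points moved by some $h_s$. It is invariant under every $h_s$.
We say that $h$ is \emph{trivial near} a set $A$ if $A\cap\supp h=\varnothing$, and use the same terms for $\partial h$.
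A \emph{deformation} of $h$ is a homotopy relative to $\partial P$.
It can be written as $\phi_{s,\lambda}\circ h_s$, $\lambda\in I$, and is \emph{supported in} an open set $W$ if $\supp\phi\subset W$.

Suppose $h$ is supported in $W$ and has been made trivial near a relatively closed set $A\subset W$.
Then we may \emph{delete} $A$ from $W$, that is, continue with deformations supported in $W\setminus A$. They keep $h$ trivial near $A$.

The map $s\mapsto h_s(x)$ is the \emph{track} of $x$.
A regular leaf meets a foliation chart in countably many plaques. Hence tracks are continuous in the leaf topology, and a track contained in a chart lies in one plaque.
A set is \emph{saturated} if it is a union of leaves.
We fix a Riemannian metric on $M$ and write $\exp$ for the exponential map of the regular leaves.

\subsection{Diffeomorphisms of surfaces}
We use the following classical facts, \cite{Smale, EE, ES, Gramain}.
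\begin{enumerate}[label={\rm(S\arabic*)}]
\item\label{S1} For a compact subsurface $S\subset\bR^2$, the group of diffeomorphisms of $S$ fixed near $\partial S$ has $\pi_n=0$ for $n\geq1$.
\item\label{S2} For a closed connected surface $L\neq S^2,\bR P^2$, its diffeomorphism group $\DD(L)$ has $\pi_n=0$ for $n\geq2$, and the evaluation $\pi_1\DD(L)\to\pi_1L$ is injective.
\item\label{S3} The inclusions $\mathrm{O}(3)\subset\DD(S^2)$ and $\SO(3)\subset\DD(\bR P^2)$ are homotopy equivalences.
\item\label{S4} Given a proper smooth embedding $\bR\setminus(-1;1)\to\bR^2$, the space of its extensions to smooth embeddings $\bR\to\bR^2$ is non-empty and weakly contractible.
\end{enumerate}
The last fact is a form of the contractibility of the space of arcs with prescribed ends in a disk.
Diffeomorphisms of a compact surface form an open set among smooth maps. So homotopies of paths $u\mapsto k_u$ in the above groups can be made smooth in $u$ by approximation, and we will do this without mention.

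\subsection{Extension of isotopies}
The first lemma is the leafwise form of the isotopy extension theorem \cite{Palais, Lima}.

\begin{lemma}\label{lm:ext}
Let $U$ be a neighborhood of a compact set $A\subset M$, and let $g_{s,\lambda}\colon U\to M$ be smooth maps depending continuously on $(s,\lambda)\in P\times I$ and sending each point into its own leaf.
Assume that each $g_{s,\lambda}$ is injective on $A$ and has invertible differential along $A$, and that the track $\lambda\mapsto g_{s,\lambda}(x)$ is constant if $s\in\partial P$ or $x\in X$.
Assume also that either $A\cap\Sigma=\varnothing$, or $g$ is smooth in $(\lambda,x)$, continuously in $s$.

Then for every neighborhood $O$ of the union of the tracks of $A$ there are $\phi_{s,\lambda}\in\DD(\FF,X)$, continuous in $(s,\lambda)$ and equal to $\id$ if $\lambda=0$ or $s\in\partial P$, such that $\phi_{s,\lambda}\circ g_{s,0}=g_{s,\lambda}$ on a fixed neighborhood of $A$.
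Moreover, $\supp\phi$ lies in $O$ and in the closure of the union of the non-constant tracks.
\end{lemma}
\begin{proof}
Shrink $U$ so that all $g_{s,\lambda}$ embed it into $O$. Take $\chi\colon U\to I$ with compact support and equal to $1$ near $A$.
If $g$ is smooth in $\lambda$, integrate the vector field $(\chi\,\partial_\lambda g_{s,\lambda})\circ g_{s,\lambda}^{-1}$, which is tangent to all leaves.

If $A\cap\Sigma=\varnothing$, assume $U\cap\Sigma=\varnothing$ and take a fine subdivision $\{\lambda_i\}$ of $I$.
For $\lambda\in[\lambda_i;\lambda_{i+1}]$ and $x\in\supp\chi$ we have $g_{s,\lambda}(x)=\exp\eta(x)$, where $\eta$ is a $C^1$-small field along $g_{s,\lambda_i}$ tangent to $\FF$.
The map $g_{s,\lambda_i}(x)\mapsto\exp(\chi(x)\eta(x))$, extended by the identity, is a leaf preserving diffeomorphism.
Define $\phi_{s,\lambda}$ inductively as $\phi_{s,\lambda_i}$ followed by this map.
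\end{proof}

\begin{lemma}\label{lm:lin}
Let $A\subset M\setminus\Sigma$ be compact and $\partial h$ trivial near $A$.
Suppose that for all $s\in P$ and $a\in A$ we have $h_s(a)=a$, and $d_ah_s$ is the identity on some plane in $T_aM$.
Then $h$ can be made trivial near $A$ by a deformation supported in any given neighborhood of $A\cap\supp h$.
\end{lemma}
\begin{proof}
For $x$ near $A$ the points $x$ and $h_s(x)$ are close in one plaque. Put $g_{s,\lambda}(x)=\exp_x\bigl((1-\lambda)\exp_x^{-1}h_s(x)\bigr)$.
As $P$ is connected, $\det d_ah_s>0$. The eigenvalues of $d_ag_{s,\lambda}$ are $1$, $1$, and $(1-\lambda)\det d_ah_s+\lambda>0$.
Apply Lemma~\ref{lm:ext} with a small $U$. Only points of $U\cap\supp h$ have non-constant tracks.
\end{proof}

\subsection{Frames}
For a regular leaf $L$ let $\Fr L$ be the bundle of bases of its tangent planes.
If $L$ is not spherical, then $\pi_n\Fr L=0$ for $n\geq2$.
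Let $\eps$ be a frame at a point $p\in L$ near which $\partial h$ is trivial. Then $s\mapsto dh_s(\eps)$ defines a class
\[ c_L(h)\in\pi_n(\Fr L,\eps). \]
For loops this gives a homomorphism $c_L\colon\pi_1\DD(\FF,X)\to\pi_1\Fr L$, whose kernel does not depend on $p$ and $\eps$.

\begin{lemma}\label{lm:point}
If $p\in V$ and $c_L(h)$ is trivial, then $h$ can be made trivial near $p$ by a deformation supported in any given open set containing $L$.
\end{lemma}
\begin{proof}
A null-homotopy of $s\mapsto dh_s(\eps)$ has compact image in $\Fr L$.
Choose finitely many vector fields tangent to $\FF$, compactly supported in $V$ and in the given set, whose lifts span the tangent spaces of $\Fr L$ along that image.
By the implicit function theorem, for close frames $\eps',\eps''$ in the image there is a linear combination of these fields whose time one map takes $\eps'$ to $\eps''$. It depends continuously on the pair and vanishes for $\eps'=\eps''$.
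Subdividing the time of the null-homotopy and composing such maps, we achieve $dh_s(\eps)=\eps$ for all $s$.
Now apply Lemma~\ref{lm:lin}.
\end{proof}

A \emph{tangent loop} is a loop of frames whose base point runs $m\neq0$ times around an embedded circle, with the first vector tangent to that circle.
In a non-spherical leaf $L$ a tangent loop is never null-homotopic.
If the circle is essential, this holds because $\pi_1L$ is torsion free.
Otherwise the circle bounds a disk, and the loop represents $\pm m$ in the fundamental group $\bZ$ of the fiber of $\Fr L$. That group injects since $\pi_2L=0$.

\begin{lemma}\label{lm:loops}
Let $L$ be a non-spherical regular leaf.
\begin{enumerate}
\item The image of $c_L\colon\pi_1\DD(\FF,X)\to\pi_1\Fr L$ is free abelian of rank at most $\delta(L)$.
\item Let $h$ be a loop and $p\in L$. For all non-spherical leaves $L'$ passing sufficiently close to $p$, the class $c_{L'}(h)$ is trivial if and only if $c_L(h)$ is.
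\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $L\subset X$ is obvious. If $L$ is a plane, then $\pi_1\Fr L=\bZ$, and all its non-trivial elements are represented by tangent loops.

Let $L$ not be a plane, and let $k_s$ be any loop of diffeomorphisms of $L$ at the identity.
The class $\zeta\in\pi_1L$ of its track is central and orientation preserving.
Suppose $\zeta=1$. Then $k$ lifts to a loop $\tilde k$ of diffeomorphisms of the universal cover $\bR^2$ commuting with deck transformations.
In suitable coordinates one of the latter is the translation by a vector $w\neq0$, since its quotient is an annulus.
The difference quotients $(\tilde k_s(x+\mu w)-\tilde k_s(x))/\mu$, $\mu\in(0;1]$, join the loop $d_x\tilde k_s(w)$ in $\bR^2\setminus0$ to the constant loop $w$.
So the loop of frames is null-homotopic.

Thus the image of $c_L$ embeds into the center of $\pi_1L$.
That center is $\bZ^2$ for the torus, $\bZ$ for the annulus, M\"obius band, and Klein bottle, and is trivial otherwise. This proves (1).

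(2) On each of those four surfaces every central orientation preserving class is the track of an action of $\bR/\bZ$.
By the previous paragraph, $h$ and the action with the same track class have homotopic loops of frames.
So in all cases a non-trivial $c_L(h)$ is freely homotopic to a tangent loop of some circle $a\subset L$.

The track of $p$ has trivial holonomy, since the tracks of nearby points are closed as well.
Hence a homotopy of its loop of frames can be moved into the nearby leaves along a transverse line field.
A null-homotopy then gives a null-homotopy.
A tangent loop of $a$ gives a tangent loop of a circle in which $L'$ meets the transverse strip over $a$. Such a loop is non-trivial in $\Fr L'$.
\end{proof}

\section{Fences}\label{sect:fences}

\subsection{Main result}
Until Section~\ref{sect:fence_cor}, $W$ is an open subset of $V$, and ``leaf'' means a leaf of the foliation induced on $W$.
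A \emph{fence} in $W$ is a proper smooth embedding $\alpha\colon\bR\times J\to W$, where $J$ is a compact interval, which is transverse to $\FF$ and such that each curve $\alpha_v=\alpha(\cdot,v)$ lies in a leaf $L_v$.
One leaf may contain infinitely many of these curves.

Let $\cA$ be the space of pairs $(v,\gamma)$, where $v\in J$ and $\gamma\colon\bR\to L_v$ is a smooth path which coincides with $\alpha_v$ outside $(-1;1)$ and is homotopic to it in $L_v$ relative to that set.
We use the $C^\infty$ topology of maps $[-1;1]\to W$.
The following property is the definition of holonomy.
\begin{enumerate}[label={\rm(H)}]
\item\label{H} Fix $(v,\gamma)\in\cA$, $t\in\bR$, and a foliation chart at $\gamma(t)$. There is an injective function $\kappa$ such that the transverse coordinate of $\gamma'(t')$ equals $\kappa(v')$ for all $(v',\gamma',t')$ close to $(v,\gamma,t)$.
\end{enumerate}

Let $\cE$ be the space of continuous sections $f\colon v\mapsto f_v$ of the projection $\cA\to J$ such that every $f_v$ is an immersion and the map $(t,v)\mapsto f_v(t)$ is injective.
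That map is automatically proper, and $\alpha\in\cE$.
By \ref{H}, local injectivity is uniform under small perturbations, so $\cE$ is open in the space of all sections.

\begin{theorem}\label{th:fence}
Any two maps $f,g\colon(P,\partial P)\to(\cE,\alpha)$ are homotopic relative to $\partial P$.
\end{theorem}

Fix a line field on $W$ transverse to $\FF$ and tangent to the segments $\alpha(t\times J)$.
Given $(v,\gamma)\in\cA$, slide $\gamma$ along this field into nearby leaves. For $w\in J$ near $v$ this gives a path $\gamma^w$ which begins as $\alpha_w$.
A homotopy from $\gamma$ to $\alpha_v$ slides as well, so $(w,\gamma^w)\in\cA$.
The point $\gamma^w(t)$ is smooth in $(t,w)$, continuously in $\gamma$, and $(\alpha_v)^w=\alpha_w$.
If $(v',\gamma')$ is close to $(v,\gamma)$, then $(\gamma')^w$ is close to $\gamma^w$ in its leaf. Hence the admissible range of $w$ is locally uniform.

It follows that for every open $\cO\subset P\times\cA$ the projection $\cO\to P\times J$ is a \emph{Serre microfibration}: homotopies of disks can be lifted for a short time.
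We will use the lemma of M.~Weiss \cite[Lemma~2.2]{Weiss} that \emph{a Serre microfibration with weakly contractible fibers is a Serre fibration}.
For such a fibration over $P\times J$, any section over $\partial P\times J$ extends to $P\times J$, uniquely up to homotopy relative to $\partial P\times J$.

\subsection{Counting lines}
Prolong the transversal $\alpha(-1\times J)$ to a slightly longer open one.
Let $\Pi$ be the space of homotopy classes of paths in leaves starting on that transversal, topologized as a part of the monodromy groupoid.
The end point map $\pi\colon\Pi\to W$ is a local homeomorphism, although $\Pi$ need not be Hausdorff.
For $v\in J$ the classes starting at $\alpha_v(-1)$ form the universal cover $\Pi_v$ of $L_v$. It is a plane, since $L_v$ is non-compact.
Put $\Pi_J=\bigcup_{v\in J}\Pi_v$.
Each $(v,\gamma)\in\cA$ has a canonical lift $\tilde\gamma\colon\bR\to\Pi_v$, and $\tilde\gamma(t)$ is continuous in $(v,\gamma,t)$.

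A \emph{line} of $\Pi_v$ is a lift of some $\alpha_w$ contained in $L_v$. Denote by $e_v$ the canonical lift of $\alpha_v$.
If a line $e$ lifts $\alpha_w$, there is a unique isomorphism of coverings $\iota_e\colon\Pi_v\to\Pi_w$ taking $e$ to $e_w$.
The lines are disjoint, properly embedded, and form a locally finite family. So their dual graph is a tree.
Put $\dist(e,e)=0$, and for $e\neq e'$ let $\dist(e,e')$ be one plus the number of lines separating $e$ from $e'$.

For $f\in\cE$ and a line $e$ lifting $\alpha_w$, let $f(e)$ be the lift of $f_w$ which coincides with $e$ outside $(-1;1)$.
These curves are again disjoint, proper, and locally finite.
As $e$ and $f(e)$ differ by a compact cycle, their sides agree outside a compact set.
Therefore $f(e)$ separates $f(e')$ from $f(e'')$ exactly when $e$ separates $e'$ from $e''$.

For $x\in\Pi_v$ let $N(f,x)$ be the number of lines $e\neq e_v$ such that $f(e)$ contains $x$ or separates $x$ from $f(e_v)$.
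These lines are at distances $1,2,\dots,N(f,x)$ from $e_v$.
Call the farthest of them the \emph{last line} of $x$; if $N(f,x)=0$, the last line is $e_v$.
Put $x^\sharp=\iota_e(x)$, where $e$ is the last line.

\begin{lemma}\label{lm:usc}
The function $N$ is upper semicontinuous on $\cE\times\Pi_J$. The map $(f,x)\mapsto x^\sharp$ is continuous on each level set of $N$.
\end{lemma}
\begin{proof}
Let $x\in\Pi_v$, $N(f,x)=R$, and let $e_1,\dots,e_R$ be the counted lines.
Join the base point of $\Pi_v$ to $x$ by a path $\beta$ which, apart from $f(e_v)$, meets only $f(e_1),\dots,f(e_R)$, in this order and once each.
If $(f',x')$ is close to $(f,x)$ and $x'\in\Pi_{v'}$, then the base point of $\Pi_{v'}$ is joined to $x'$ by a path $\beta'$ close to $\beta$.

Since $f$ is proper and injective, $\pi\beta'$ can meet the image of $f'$ only near the moments when $\pi\beta$ meets the image of $f$, and only at nearby values of the parameters.
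By \ref{H}, near the moments when $\beta$ is on $f(e_v)$, the path $\beta'$ can meet only $f'(e_{v'})$.
Near the moment when $\beta$ is on $f(e_i)$, it can meet only one curve $f'(e_i')$, which is close to $f(e_i)$ on compact parameter intervals.
Every curve counted by $N(f',x')$ meets $\beta'$. Hence $N(f',x')\leq R$.

Suppose equality holds. For $R=0$ we have $x'^\sharp=x'$.
For $R\geq1$ all $e_i'$ exist, are distinct, and are counted. As $\beta'$ meets them in order, $e_R'$ is the last line of $x'$.
So $x'^\sharp$ is represented by the path which runs along $f'(e_R')$ from the parameter $-1$ to $\beta'$, and then along $\beta'$.
This path is close to the corresponding path for $x^\sharp$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fence}}
Put $\rho(s,t,v)=N\bigl(f_s,\tilde g_{s,v}(t)\bigr)$.
This function is upper semicontinuous and vanishes for $|t|\geq1$. So it is bounded by some integer $R\geq0$.
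The inequality $\rho\leq R$ means exactly that
\begin{equation}\label{eq:R}
 g_s(e)\cap f_s(e')=\varnothing\quad\text{whenever}\quad \dist(e,e')>R.
\end{equation}
For $R\geq1$ we will deform $f$ so that \eqref{eq:R} holds with $R-1$. For $R=0$ we will deform $f$ to $g$. The theorem then follows by induction.

\smallskip
{\bf Step 1. Outermost pieces.}
For a line $e\neq e_v$ of $\Pi_v$ let $H(e)$ be the closed half-plane bounded by $f_s(e_v)$ and not containing $f_s(e)$. Put $H(e_v)=\Pi_v$. Define
\[
 C(s,v)=f_s(e_v)\ \cup\bigcup_{\dist(e,e_v)=R}\bigl(g_s(e)\cap H(e)\bigr)\ \subset\ \Pi_v.
\]
For $e\neq e_v$ both ends of $g_s(e)$ lie on $f_s(e)$. Hence $g_s(e)\cap H(e)$ is compact, and each of its components meets $f_s(e_v)$.
So $C(s,v)$ is connected, and this is clear for $R=0$ too.

We claim that the union of all $s\times C(s,v)$ is the image of a continuous section of $\id\times\pi\colon P\times\Pi\to P\times W$ over a closed subset.
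Since $\rho\leq R$, the points of the sets $g_s(e)\cap H(e)$ above, taken over all $v$, are exactly the points $x^\sharp$ with $x=\tilde g_{s,w}(t)$ and $\rho(s,t,w)=R$.
So the required section is
\[
 (s,f_{s,v}(t))\mapsto(s,\tilde f_{s,v}(t)),\qquad\qquad
 (s,g_{s,v}(t))\mapsto(s,\tilde g_{s,v}(t)^\sharp)\quad\text{if }\rho(s,t,v)=R.
\]
The maps $f_s$ and $g_s$ are proper and injective, and the set $\{\rho=R\}=\{\rho\geq R\}$ is closed.
Hence, by Lemma~\ref{lm:usc}, each formula defines a continuous map on a closed set.
The formulas agree where both apply. Indeed, if $x=\tilde g_{s,v}(t)$ lies on some $f_s(e)$, then $e$ is its last line, so $x^\sharp$ lies on the canonical lift of the corresponding $f_{s,w}$.
This proves the claim.

A section of a local homeomorphism over a closed subset of a metrizable space extends to a neighborhood, \cite[Th\'eor\`eme~II.3.3.1]{Godement}.
Thus all $s\times C(s,v)$ lie in one open subset of $P\times\Pi$ on which $\id\times\pi$ is injective.

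\smallskip
{\bf Step 2. Disjoint planes.}
Intersect that open set with $s\times\Pi_v$, and let $U_0(s,v)\subset\Pi_v$ be the component containing $C(s,v)$.
Let $U(s,v)$ be the union of the interiors of all closed disks in $\Pi_v$ whose boundaries lie in $U_0(s,v)$.
This is $U_0(s,v)$ with its holes filled in, so it is diffeomorphic to a plane. We need two properties.

(a) \emph{For each $s$, the map $\pi$ is injective on $\bigcup_vU(s,v)$.}

Suppose distinct points $x\in U(s,v)$ and $x'\in U(s,w)$ have the same image. Let $\iota\colon\Pi_w\to\Pi_v$ be the isomorphism of coverings with $\iota(x')=x$.
By Step~1 the sets $U_0(s,v)$ and $\iota U_0(s,w)$ are disjoint.
Each of them is connected and contains a proper line, so it misses every disk whose boundary lies in the other.
Two disks, each missing the boundary of the other, are disjoint.
Hence $U(s,v)\cap\iota U(s,w)=\varnothing$, a contradiction.

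(b) \emph{The union of all $s\times U(s,v)$ is open in $P\times\Pi_J$.}

Let $x$ be interior to a disk $\Delta$ with $\partial\Delta\subset U_0(s,v)$. Join $\partial\Delta$ to the base point of $\Pi_v$ by a path in $U_0(s,v)$.
By (a), $\pi$ embeds $\Delta$ into a leaf.
Slide the disk and the path into nearby leaves. For $(s',v')$ close to $(s,v)$ we get an embedded disk in $\Pi_{v'}$ with boundary in $U_0(s',v')$.
The interiors of these disks fill a neighborhood of $x$ in $\Pi_J$.

\smallskip
{\bf Step 3. Avoiding distant lines.}
Let $R\geq1$, and put
\[ U'(s,v)=\{x\in U(s,v)\mid N(g_s,x)<R\}. \]
By (b) and Lemma~\ref{lm:usc}, the union of all $s\times U'(s,v)$ is open.
The set $U'(s,v)$ is obtained from $U=U(s,v)$ by removing closed half-planes of $\Pi_v$. Hence its components are simply connected.
We claim that \emph{the two rays $|t|\geq1$ of $e_v$ lie in one component of $U'(s,v)$}.

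These rays lie on both $f_s(e_v)$ and $g_s(e_v)$.
Let $c$ be a component of $g_s(e)\cap U$, where $\dist(e,e_v)=R$. It is a proper line in the plane $U$ and misses the rays.
The compact set $g_s(e)\cap H(e)$ is contained in $C(s,v)\subset U$, so $c\cap H(e)$ is compact.
Thus both ends of $c$ lie on one side of the proper line $f_s(e_v)\subset U$, and the mod $2$ intersection number of these two lines vanishes.
Therefore $c$ does not separate the rays in $U$.

All such $c$ form a locally finite disjoint family in the plane $U$, and none of them separates the rays.
So the rays lie in one component of the complement of this family.
That component is contained in $U'(s,v)$, which proves the claim.

\smallskip
{\bf Step 4. Choice of a new family.}
Let $\cO\subset P\times\cA$ consist of those $(s,v,\gamma)$ for which $\gamma$ is an embedding and $\tilde\gamma(\bR)\subset U(s,v)$. For $R\geq1$ define $\cO'\subset\cO$ in the same way using $U'(s,v)$.
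The inclusions are automatic for $|t|\geq1$, so both sets are open.
By (a), Step~3, and \ref{S4}, their fibers over $P\times J$ are weakly contractible.
Hence both are Serre fibrations over $P\times J$.
By (a), \emph{every} section of $\cO$ defines a map $P\to\cE$.

The map $f$ is a section of $\cO$.
If $R=0$, so is $g$, and they are homotopic relative to $\partial P$.
If $R\geq1$, the section $\alpha$ of $\cO'$ over $\partial P\times J$ extends to a section $f'$ of $\cO'$. It is homotopic to $f$ relative to $\partial P$ through sections of $\cO$.
By the definition of $U'$, the curve $f'_s(e_v)$ misses $g_s(e)$ whenever $\dist(e,e_v)\geq R$.
So $f'$ satisfies \eqref{eq:R} with $R-1$. \qed

\subsection{Fixing a fence}\label{sect:fence_cor}
\begin{corollary}\label{cor:fence}
Let $h$ be a family supported in an open set $W\subset M$. Let $\alpha$ be a fence in $W\cap V$ whose image is closed in $W$ and misses $\supp\partial h$.
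Then for every compact interval $J'\subset\Int J$, a deformation supported in $W$ makes $h$ trivial near $\alpha(\bR\times J')$.
\end{corollary}
\begin{proof}
The fence meets $\supp h$ in a compact set. Rescaling $\bR$, we assume that this set lies in $\alpha((-1;1)\times J)$.
Then $h_s\circ\alpha\in\cE$, since a path in $P$ from $s$ to $\partial P$ gives the required homotopies in the leaves of $W\cap V$.
By Theorem~\ref{th:fence} there is a homotopy $g_{s,\lambda}\in\cE$, relative to $\partial P$, from $\alpha$ to $h_s\circ\alpha$.

We can make it smooth in $v$.
Take a fine subdivision $\{v_i\}$ of $J$. For $v\in[v_i;v_{i+1}]$ interpolate between $(g_{s,\lambda,v_i})^v$ and $(g_{s,\lambda,v_{i+1}})^v$ along short leafwise geodesics, with a coefficient that is smooth in $v$ and constant near the two ends.
This changes $g$ slightly and does not change $\alpha$. The end of the new homotopy is joined to $h_s\circ\alpha$ by short geodesics as well.
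As $\cE$ is open, we remain in $\cE$.

By \ref{H} each $g_{s,\lambda}$ is now a smooth embedding. Thicken it to
\[ \hat g_{s,\lambda}(t,u,v)=\exp_{g_{s,\lambda,v}(t)}(u\nu), \]
where $\nu$ is the continuously chosen unit normal to $g_{s,\lambda,v}$ in its leaf.
Apply Lemma~\ref{lm:ext} to $\hat g_{s,\lambda}\circ\hat\alpha^{-1}$ on a small neighborhood of $A=\alpha([-2;2]\times J')$.
We get $\phi$ supported in $W$ and trivial near the part $|t|\geq3/2$ of the fence, such that $\phi_{s,1}^{-1}\circ h_s$ is fixed on $A$.
It remains to apply Lemma~\ref{lm:lin} to this family, using a deformation supported in $W$ and away from the part $|t|\geq2$ of the fence.
\end{proof}

\section{Families whose support contains no leaves}\label{sect:noleaves}

\subsection{Fixing a box}
In the next two lemmas $h$ is a family supported in an open set $W\subset M$, and $\bR^2\times\bR\subset V$ is a foliation chart with plaques $\bR^2\times v$ which misses $\supp\partial h$.
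The chart need not lie in $W$.
Denote by $D_a\subset\bR^2$ the closed disk of radius $a$ centered at the origin.

\begin{lemma}\label{lm:planar}
Let $J$ be a compact interval and $h$ trivial near $\partial D_a\times J$.
Then for every compact interval $J'\subset\Int J$, a deformation supported in $W$ makes $h$ trivial near $D_a\times J'$.
\end{lemma}
\begin{proof}
Each disk $D_a\times v$, $v\in J$, is invariant under $h$, because tracks cannot cross its boundary.
Say that a compact subsurface $S\subset\Int D_a$ \emph{serves} $v$ if
\[ \supp h\cap(D_a\times v)\subset\Int S\times v\qquad\text{and}\qquad S\times v\subset W. \]
Every $v$ is served by some $S$, which then serves all nearby values.
So there is a subdivision $v_0<\dots<v_m$ of $J'$ and surfaces $S_i$ serving $[v_{i-1};v_i]$.
Choose also $T_i$ serving $v_i$ and lying in the interiors of the adjacent surfaces $S_i$, $S_{i+1}$.

Let $J_i$ be a small interval around $v_i$.
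By \ref{S1} the map $(s,v)\mapsto h_s|_{T_i\times v}$ on $P\times J_i$ is null-homotopic relative to $\partial P\times J_i$.
Multiply the time of this homotopy by a bump function of $v$. This makes $h$ trivial near $D_a\times v_i$, and the surfaces $S_i$ still serve their intervals.
Now $(s,v)\mapsto h_s|_{S_i\times v}$ is the identity on the whole boundary of $P\times[v_{i-1};v_i]$, and also for $v$ near $v_{i-1}$ and $v_i$.
Contract it using \ref{S1} again.
\end{proof}

\begin{lemma}\label{lm:box}
Suppose $W$ misses the rectangle $[2;3]\times0\times[-2;2]$.
Then a deformation supported in $W$ makes $h$ trivial near the box $D_1\times[-1;1]$.
\end{lemma}
\begin{proof}
Let $c$ be $\partial D_2$ or $\partial D_3$, and $|v|<2$.
The circle $c\times v$ is not contained in $W$.
Hence there is a finite disjoint union $a\subset c$ of open arcs such that $\supp h\cap(c\times v)\subset a\times v$ and $\bar a\times v\subset W$.
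The same $a$ works for nearby $v$.

By the Lebesgue lemma we can cover $[-1;1]$ by the interiors of short compact intervals $J_1,\dots,J_m$, of which only consecutive ones meet, with the following property.
Put $c_j=\partial D_2$ for even $j$ and $c_j=\partial D_3$ for odd $j$. Then one set $a_j\subset c_j$ works for all $v\in J_j$.
Choose compact intervals $J_j''\subset\Int J_j'$ and $J_j'\subset\Int J_j$ so that the $J_j''$ still cover $[-1;1]$.

The cylinders $c_j\times J_j$ are pairwise disjoint.
Delete all the sets $(c_j\setminus a_j)\times J_j$ from $W$.
Then the components of the sets $a_j\times J_j$ are disjoint fences closed in $W$.
Apply Corollary~\ref{cor:fence} to them one by one, each time deleting the part lying over $J_j'$.
After that $W$ misses all $c_j\times J_j'$.
Finally apply Lemma~\ref{lm:planar} to the disks bounded by $c_j$ and the intervals $J_j''$, each time deleting the solid cylinder just treated.
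\end{proof}

\subsection{Main result}
\begin{proposition}\label{pr:noleaves}
Let $E\subset M$ be closed and saturated. Let $h$ be a family supported in an open set $W$, with $\partial h$ trivial near $E$.
Suppose that $E\cap\supp h$ lies in $V$ and contains no whole leaf.
Then a deformation supported in $W$ makes $h$ trivial near $E$.
\end{proposition}
\begin{proof}
Let $x\in E\cap\supp h$.
Its leaf contains an embedded disk whose interior contains $x$ and a point outside $\supp h$.
This disk has a foliated product neighborhood in $V\setminus\supp\partial h$.
So there is a chart as above, with origin $x$, in which the rectangle of Lemma~\ref{lm:box} misses $\supp h$.

Cover $E\cap\supp h$ by the interiors of the boxes $Q_1,\dots,Q_m$ of finitely many such charts.
Delete from $W$ all their rectangles and the closed set $E\setminus\bigcup_i\Int Q_i$.
Then apply Lemma~\ref{lm:box} to $Q_1,\dots,Q_m$ in turn, deleting each box after it has been treated.
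At the end $W\cap E=\varnothing$.
\end{proof}

\section{Singular and boundary leaves}\label{sect:sing}

\subsection{Main result}
Put $Z=Y\cap(\Sigma\cup\partial M)$.
Thus $Z$ consists of the non-spherical boundary leaves and of the singular leaves other than centers.

\begin{lemma}\label{lm:sing}
Let $C$ be a component of $Z$, and $h$ a family with $\partial h$ trivial near $C$.
\begin{enumerate}
\item Every neighborhood of $C$ meets a non-spherical regular leaf.
\item If $n\geq2$, then $h$ can be made trivial near $C$ by a deformation supported in any given neighborhood of $C$.
\item If $h$ is a loop, then either the conclusion of {\rm(2)} holds, or $c_L(h)\neq1$ for all non-spherical regular leaves $L$ meeting some neighborhood of $C$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lm:sing}}
It suffices to construct deformations near $C$, since Lemma~\ref{lm:ext} extends them to $M$.

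Suppose that the form $q$ of a singular leaf $C$ is indefinite. Call the regular leaves which meet $\{q=0\}$ \emph{separatrices}.
They accumulate on $C$, so they are non-compact, and (1) holds.
Every regular leaf passing close to $C$ passes close to one of finitely many points chosen on the separatrices.
So, by Lemma~\ref{lm:loops}(2), in this case it is enough to check the second alternative of (3) for separatrices.

\smallskip
{\bf Case 1: $C$ is a boundary leaf.}
Here (1) is obvious.
If $h$ is a loop and $c_C(h)\neq1$, the second alternative holds by Lemma~\ref{lm:loops}(2).
Otherwise the family $h_s|_C$ is null-homotopic by \ref{S2}.
Write the null-homotopy as $k_{s,\lambda}\circ h_s|_C$ with $k_{s,0}=\id$, taking $k\equiv\id$ if $C\subset X$.
Lift the tracks of $k$ to nearby leaves along the projection of a collar. This extends $k$ to leaf preserving isotopies of a neighborhood of $C$.
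So we may assume that $h$ is fixed on $C$, and Lemma~\ref{lm:lin} applies.

\smallskip
{\bf Case 2: $C$ is a point and $q=x^2+y^2-z^2$.}
Tracks of points near the origin stay in the chart, so $q\circ h_s=q$ there.
The maps $w\mapsto\mu^{-1}h_s(\mu w)$ preserve $q$ and extend smoothly to $\mu=0$.
They deform $h$ to a family in the identity component of $\mathrm{O}(q)$, and then we deform it into the subgroup $\SO(2)$.
The resulting family is null-homotopic, unless it is a loop of non-zero degree.
In that case it gives a tangent loop on each separatrix.

\smallskip
{\bf Case 3: $C$ is a circle.}
Let $\theta$ be the projection of a tubular neighborhood onto $C=\bR/\bZ$.
Glue the local fields $\partial_z/d\theta(\partial_z)$ by a partition of unity. This gives a vector field $\xi$ tangent to all leaves, with $d\theta(\xi)=1$ near $C$.
Its flow $\Phi$ provides coordinates $(t,w)\in\bR\times\bR^2$ near any compact arc of $C$, in which $\theta=t$ and $\FF$ is given by the level sets of $q(w)$.

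If $q$ is definite, the leaves near $C$ meet a fiber of $\theta$ in concentric circles, and the return map of $\Phi$ acts on their radii by an increasing map.
A fixed radius gives a torus or a Klein bottle. Any other small radius has an infinite monotone orbit and gives a non-compact leaf.
This proves (1).

\emph{Straightening along $C$.}
Fix $s_0\in\partial P$, taking $s_0=0$ for a loop.
Near $C$ lift $\theta\circ h_s-\theta$ to a real function $u_s$ which is continuous in $s$ and vanishes for $s=s_0$.
If $n\geq2$, then $u_s=0$ for all $s\in\partial P$.
For a loop, $u_1$ is an integer $m$, the degree of $\theta$ on tracks near $C$.

We show that $m\neq0$ gives the second alternative.
If $q$ is definite, closedness of tracks implies that all small radii are periodic, hence fixed.
Then $\theta$ is defined on each whole nearby leaf and shows that the track is essential there.
If $q$ is indefinite, the separatrices near $C$ form annuli $\hat C\times(0;\eps)$, where $\theta$ is induced by a finite covering $\hat C\to C$.
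The track of a point close to $C$ stays in its annulus. Along it $d\theta(dh_s\xi)>0$, because this holds on $C$.
This condition on a vector is convex. So the loop of frames with first vector $dh_s\xi$ is homotopic to a tangent loop of a circle $\hat C\times\eps'$.

Assume now that $u_s=0$ for $s\in\partial P$.
The maps $x\mapsto\Phi_{-\lambda u_s(x)}(h_s(x))$ restrict on $C$ to the diffeomorphisms $t\mapsto t+(1-\lambda)u_s(t)$, and induce isomorphisms of the normal bundle of $C$.
They deform $h$ to a family with $\theta\circ h_s=\theta$ near $C$.

\emph{Straightening across $C$.}
Over an arc of $C$ we now have $h_s(t,w)=(t,b_{s,t}(w))$ with $q\circ b_{s,t}=q$.
The identity component of $\mathrm{O}(q)$ is a one-parameter group $\{e^{aK}\}_{a\in\bR}$.
Write $d_0b_{s,t}=e^{a(s,t)K}$, with $a$ continuous and $a(s_0,t)=0$.
Then $a=0$ for $s\in\partial P$, except possibly when $h$ is a loop and $q$ is definite.
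If $a(1,t)\neq0$ in that case, then $h$ turns each small circle in a fiber a non-zero number of times. This gives tangent loops, and the second alternative holds.

Otherwise deform $b_{s,t}$ to its linear part by homotheties, and then to the identity by scaling $a$.
First multiply the time of this homotopy by a bump function of $t$. This makes $h$ trivial near one point of $C$.
Then repeat the construction, without a bump function, over a complementary arc whose ends lie where $h$ is already trivial.
Near those ends $b_{s,t}=\id$ for all $s$, so $a=0$ and the homotopy is stationary there.
Thus $h$ becomes trivial near $C$. \qed

\section{Deformation into the bands}\label{sect:main}

\subsection{Main result}
\begin{theorem}\label{th:push}
Let $h$ be a family with $\partial h$ trivial near $Y$.
Suppose that either $n\geq2$, or $h$ is a loop and each component of $Y$ contains a regular leaf $L$ with $c_L(h)=1$.
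Then $h$ can be deformed to a family trivial near $Y$.
\end{theorem}
\begin{proof}
First let $h$ be a loop.
Call a point of a regular leaf $L\subset Y$ \emph{good} if $c_L(h)=1$. Call a point of a singular leaf $C\subset Y$ good if the conclusion of Lemma~\ref{lm:sing}(2) holds for $C$.
By Lemmas~\ref{lm:loops}(2) and~\ref{lm:sing}(3), the set of good points is open and closed in $Y$. So it equals $Y$.

Hence in both cases $c_L(h)$ is trivial for every regular leaf $L\subset Y$. Moreover, by Lemma~\ref{lm:sing} we may assume that $h$ is supported in $W=M\setminus Z$.
All further deformations will be supported in $W$. Note that $Y\cap W\subset V$.

Call a closed saturated set $E\subset Y$ \emph{bad} if no such deformation makes $h$ trivial near $E$. Suppose that $Y$ is bad.
Supports are compact, so the intersection of a chain of bad sets is bad.
By Zorn's lemma there is a minimal bad set $E$. It contains a point $y\notin Z$.

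By Lemma~\ref{lm:point} we may assume that $h$ is trivial near $y$.
Choose a compact transverse arc $\tau\subset V\setminus\supp h$ having $y$ in its interior. Choose it so that its ends $p_1,p_2$ lie in different leaves, which is possible since a leaf meets a transversal in a countable set.
Let $E'$ be the union of those leaves of $E$ which miss the interior of $\tau$.
This set is closed, saturated, and smaller than $E$.
So there is a deformation $H\colon P\times I\to\DD(\FF,X)$ from $h$ to a family trivial near $E'$.
We will modify $H$ so that it does not disturb $\tau$.

We have $E'\cap\tau\subset\{p_1,p_2\}$.
Regard $H$ as a family over the cube $I^{n+1}$.
If $p_i\in E'$, then $\partial H$ is trivial near $p_i$. Also $\pi_{n+1}\Fr L=0$ for the leaf $L$ of $p_i$.
By Lemma~\ref{lm:point} we can change $H$, relative to $\partial I^{n+1}$, to make it trivial near $p_i$.
The two points lie in different leaves, so the second change can be supported away from the first point.
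After that the compact set
\[ A=E'\cap\supp H\subset V \]
misses $\tau$. It is invariant under all $H_{s,\lambda}$.

Apply Lemma~\ref{lm:ext} to $g=H$, the set $A$, and $O=W\setminus\tau$. Put $h'_s=\phi_{s,1}\circ h_s$.
This family is trivial near $\tau$, because $\phi$ and $h$ are.
It is trivial near $A$, because it coincides there with $H_{s,1}$.
Moreover, $\supp h'\subset\supp H$. So $h'$ is trivial near $E'\cup\tau$.

Every leaf of $E$ lies in $E'$ or meets $\tau$. Hence none of them is contained in $\supp h'$.
By Proposition~\ref{pr:noleaves}, $h'$ can be made trivial near $E$. This contradicts the choice of $E$.
\end{proof}

\section{Diffeomorphisms of bands}\label{sect:bands}

\subsection{Structure of bands}
We use the Reeb stability theorems, see \cite{CC}.
By the local one, the leaf space $\Lambda$ of a band $B$ is a connected Hausdorff $1$-manifold. Over $\Int\Lambda$ the band is a bundle with fiber $L=S^2$ or $\bR P^2$.
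An end point of $\Lambda$ is a center, a one-sided $\bR P^2$, or a boundary leaf.
It has a neighborhood isomorphic, respectively, to $\bR^3$ with concentric spheres, to $(S^2\times\bR)/\pm1$, or to $L\times[0;\infty)$.
Call an end point \emph{free} if it is not a component of $X$.
Thus $B$ is rigid exactly when $\Lambda$ has no free end points.

If $\Lambda$ is compact, then $B=M$. So for $Y\neq\varnothing$ every $\Lambda$ is an open or half-open interval.

\begin{lemma}\label{lm:finite}
There are finitely many bands. The set $Y$ has at most $r+1$ components, and each of them contains a regular leaf.
\end{lemma}
\begin{proof}
We may assume $Y\neq\varnothing$.
Take $m\geq1$ distinct bands and cut $M$ along one interior two-sided leaf in each of them.
This gives at least $m+1-b_1(M)$ pieces.
Consider a piece without singular points.
By the global Reeb stability theorem, applied to a cooriented cover, all its leaves are spherical.
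So it is a compact part of one band, and contains the end point of that band. This end point is a boundary leaf of $M$ or a one-sided leaf.
Disjoint closed one-sided surfaces are linearly independent in $H_2(M;\bZ_2)$, since each of them meets some loop once which misses the others.
Hence the number of pieces is at most $|\pi_0\Sigma|+|\pi_0\partial M|+\dim H_2(M;\bZ_2)$. This bounds $m$.

Now cut $M$ along one interior leaf in each rigid band. There are at most $r+1$ pieces.
Consider a piece which meets $Y$. Remove from it the parts of non-rigid bands lying between the end point and some leaf, and open collars of the cuts.
The remainder is compact and connected.
As the removed parts grow, these remainders decrease to the intersection of the piece with $Y$, which is therefore connected.
The last statement now follows from Lemma~\ref{lm:sing}(1).
\end{proof}

\subsection{Homotopy groups}
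For $n\geq1$ let $\pi_n^B$ be the group of families supported in $B$ with $\partial h\equiv\id$, modulo deformations supported in $B$.
Let $\Omega$ be the group of smooth maps $\bR\to\SO(3)$ which equal $1$ outside $I$ and define null-homotopic loops. It is weakly homotopy equivalent to $\Omega S^3$.
Identify an open part of $B$ with $L\times\bR$, and let $\omega\in\Omega$ act by $(x,u)\mapsto(\omega(u)x,u)$.
This gives a map $j_B\colon\Omega\to\Did(\FF,X)$.

\begin{lemma}\label{lm:band}
Let $n\geq1$.
\begin{enumerate}
\item If $\Lambda$ is an interval without free end points, then $j_B$ induces an isomorphism $\pi_n\Omega\cong\pi_n^B$.
\item If $\Lambda$ has exactly one free end point, then $\pi_n^B=0$.
\item If $\Lambda$ has two free end points, then $\Did(\FF,X)$ is weakly homotopy equivalent to $\SO(3)$.
\item If $\Lambda$ is a circle, then $\Did(\FF,X)$ is weakly homotopy equivalent to $\SO(3)\times\Omega S^3$.
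\end{enumerate}
\end{lemma}
\begin{proof}
(1) Here $B=L\times\Lambda$.
The diffeomorphisms in question are smooth paths $\Lambda\to\DD(L)$ which equal $\id$ at the end points and outside a compact set.
Thus $\pi_n^B=\pi_{n+1}\DD(L)$, and the statement follows from \ref{S3}.

(2), (3) By \ref{S3} the local models can be glued by isometries. So $\SO(3)$ acts on $B$ with the leaves as orbits.
Near an end point, conjugation by the homotheties of the model deforms a family to a fiberwise linear one.
At a center this is a family of rotations.
At any other end point it is determined by its restriction to the end leaf. By \ref{S3} that restriction can be deformed into $\SO(3)$, and on $X$ it is already trivial.
Extend these deformations by Lemma~\ref{lm:ext}.

Now each $h_s$ is a path in $\Did(L)$ which near the ends of $\Lambda$ is constant and lies in $\SO(3)$.
By \ref{S3} we can deform these paths, keeping their ends, into $\SO(3)$.
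In case (2) they equal $1$ at one end and are free at the other, so the family contracts.
In case (3) both ends are free, so the family deforms to one of constant paths.
Then $\pi_n\SO(3)\to\pi_n^B$ is onto, and restriction to a leaf shows that it is injective.

(4) By \ref{S3}, $M$ is the mapping torus of a map $\sigma\colon L\to L$ which is the identity or the antipodal map.
Our group consists of smooth paths $k\colon\bR\to\DD(L)$ with $k_{u+1}=\sigma k_u\sigma^{-1}$.
Since $\sigma$ commutes with $\SO(3)$, it contains the smooth free loop group of $\SO(3)$.
Evaluation at $u=0$, \ref{S3}, and the five lemma show that this inclusion is a weak homotopy equivalence of identity components.
The identity component of the free loop group is $\SO(3)\times\Omega S^3$ up to weak homotopy equivalence.
\end{proof}

\section{Proofs of the main theorems}\label{sect:proofs}

\subsection{Proof of Theorem~\ref{th:B}}
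The finiteness statements are contained in Lemma~\ref{lm:finite}.
If $Y=\varnothing$, then $M$ is a single band, and the theorem is Lemma~\ref{lm:band}.
So let $Y\neq\varnothing$.

A family trivial near $Y$ is a product of commuting families supported in separate bands. Consider the homomorphism
\[ \bigoplus_B\pi_n^B\longrightarrow\pi_n\DD(\FF,X). \]
For $n\geq2$ it is surjective by Theorem~\ref{th:push}.
It is also injective, by the same theorem applied to a null-homotopy regarded as a family over $I^{n+1}$.
By Lemma~\ref{lm:band}(1),(2), the product $j\colon\Omega^r\to\Did(\FF,X)$ of the maps $j_B$ over the rigid bands therefore induces isomorphisms on $\pi_n$ for all $n\geq2$.

Next consider
\begin{equation}\label{eq:pi1}
 (c_{L_1},\dots,c_{L_k})\colon\pi_1\DD(\FF,X)\longrightarrow\prod_{i=1}^k\pi_1\Fr L_i.
\end{equation}
By Theorem~\ref{th:push} a loop in the kernel can be deformed into the bands.
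There it is null-homotopic by Lemma~\ref{lm:band}(1),(2), because $\pi_1\Omega=\pi_2S^3=0$.
So \eqref{eq:pi1} is injective. By Lemma~\ref{lm:loops}(1), $\pi_1\DD(\FF,X)\cong\bZ^d$ with $d\leq\sum_i\delta(L_i)$.

Let $\gamma_1,\dots,\gamma_d\colon S^1\to\Did(\FF,X)$ represent a basis of this group. Then the map
\[
 T^d\times\Omega^r\to\Did(\FF,X),\qquad (t_1,\dots,t_d,\omega)\mapsto\gamma_1(t_1)\circ\dots\circ\gamma_d(t_d)\circ j(\omega),
\]
induces isomorphisms on all homotopy groups. \qed

\subsection{Proof of Theorem~\ref{th:A}}
By Theorem~\ref{th:B} we have $\pi_2\DD(\FF,X)\cong\bZ^r$. So the condition $r=0$ is necessary.

Suppose $r=0$. We must show that $d=0$, which is clear for $Y=\varnothing$.
Otherwise $Y$ is connected.
A band containing a component of $X$ would have no other end point, and would therefore be rigid.
Hence $X\subset Y$. Taking $L_1\subset X$ we get $d\leq\delta(L_1)=0$. \qed

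\subsection{Concluding remarks}\label{sect:remarks}
We omit $X$ from the notation when it is empty.

\begin{enumerate}[wide, label={\arabic*)}, itemsep=1ex]
\item
For the foliations of the solid torus $\mathbf T=S^1\times D^2$ and of lens spaces studied in \cite{KM}, the rotation group $T^2$ realizes every class in the fundamental group of a torus leaf.
By injectivity of \eqref{eq:pi1} and the proof of Lemma~\ref{lm:loops}(1), the inclusion $T^2\subset\Did(\FF)$ is a weak homotopy equivalence.

To recover all of \cite[Theorem~1.1.1]{KM} from Theorem~\ref{th:A}, one also needs connectedness of $\DD(\FF,\partial\mathbf T)$, which is elementary, cf.~\cite{MV}.
Conjugation by homotheties of $D^2$ joins any element $h$ of that group to a fiberwise linear map in $\DD(\FF)$.
This map acts trivially on $H_1(\partial\mathbf T)$. So it has the form $(w,z)\mapsto(a(w),b(w)z)$ with $\deg a=1$ and $\deg b=0$, and hence $h\in\Did(\FF)$.
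A path from $\id$ to $h$ restricts to a loop in $\DD(\partial\mathbf T)$, which becomes null-homotopic after multiplication by a loop of rotations.
As in Case~1 of Lemma~\ref{lm:sing}, the path can then be made fixed on $\partial\mathbf T$.

\item
For the Reeb foliation of $S^3$ the holonomy representation of the compact leaf is faithful, while tracks of loops have trivial holonomy.
So $\Did(\FF)$ is weakly contractible, cf.~\cite{FU}.

\item
Let $\FF$ be a linear foliation of $T^3$ by planes.
A loop in $\DD(\FF)$ moves the points of a leaf by a bounded distance. The difference quotients from Lemma~\ref{lm:loops}, taken with a long vector $w$, then show that $c_L$ is trivial.
Thus $\Did(\FF)$ is weakly contractible.

However, it is not contractible.
Otherwise the evaluation map $\Did(\FF)\to T^3$ would lift continuously to $\bR^3$. The lift sending $\id$ to $0$ would send the translation by a vector tangent to $\FF$ to that vector.
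But there are unbounded sequences of such vectors whose translations converge to $\id$.

\item
Two questions are not settled here.
First, we do not compute $\pi_0\DD(\FF,X)$. It is non-trivial already for the product foliation of $T^2\times I$ with $X$ the whole boundary, where it equals $\pi_1\DD(T^2)=\bZ^2$.
Second, if some component of $Y$ has $\delta(L)>0$ for all its regular leaves, Theorem~\ref{th:B} gives only an upper bound for $d$. Examples 2) and 3) show that this bound need not be attained.
\end{enumerate}

\end{document}
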